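\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\vc}{\operatorname{vc}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{A short proof of the characterization of\\ o-minimal definable compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C64 (Primary); 54D30 (Secondary).}

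\begin{abstract}
We give a short proof of And\'ujar Guerrero's theorem on the equivalence of the notions of compactness for topological spaces definable in o-minimal structures. It rests on cell decomposition and basic model theory alone. It also shows that compactness can be tested on nested definable families of closed sets, a point left open in~\cite{AG25}.
\end{abstract}

\section{Introduction}

Several properties serve as substitutes for compactness in o-minimal structures. Peterzil and Steinhorn~\cite{PS99} asked that definable curves converge. Peterzil and Pillay~\cite{PP07}, building on Dolich~\cite{Dol04}, obtained finite transversals for consistent definable families of closed and bounded sets. Directed families of closed sets were used by Johnson~\cite{Joh18} and by And\'ujar Guerrero, Thomas and Walsberg~\cite{ATW21}, and limits of definable types come from the work of Hrushovski and Loeser~\cite{HL16} on valued fields. And\'ujar Guerrero~\cite{AG25} determined how these properties are related for arbitrary o-minimal definable topologies.

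This paper gives a simpler proof of his result. We keep his numbering of the conditions, and add condition (1$'$). The terminology is explained in Sections~\ref{sec:prelim} and~\ref{sec:top-prelim}.

\begin{thmx}\label{thm:main}
For a topological space $(X,\tau)$ definable in an o-minimal structure $\MM$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] Each downward directed definable family of nonempty closed sets has a common point.
\item[(1$'$)] Each nested definable family of nonempty closed sets has a common point.
\item[(2)] Each definable type in $S_X(M)$ has a limit.
\item[(3)] Each definable family of closed sets contained in a definable type in $S_X(M)$ has a common point.
\item[(4)] Each consistent definable family of closed sets has a finite transversal.
\item[(5)] A definable family $\CC$ of closed sets has a finite transversal whenever it has the $(m,n)$-property for some $m\geq n>\dim\bigcup\CC$.
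\item[(6)] A definable family $\CC$ of closed sets has a finite transversal whenever it has the $(m,n)$-property for some $m\geq n>\vc^*(\CC)$.
\end{enumerate}
They imply the next condition, and are equivalent to it if $\tau$ is Hausdorff or $\MM$ has definable choice.
\begin{enumerate}
\item[(7)] Each definable curve in $X$ is completable.
\end{enumerate}
\end{thmx}

Whether (1$'$) implies the other conditions was left open in~\cite[before Lemma 5.14]{AG25}. Condition (7) is in general strictly weaker~\cite[Example 5.16]{AG25}.

The proof in~\cite{AG25} reaches (6) by covering $\CC$ with finitely many definable types. For this it quotes the Alon--Kleitman--Matou\v{s}ek $(p,q)$-theorem~\cite{Mat04}, the equality of forking and dividing over models~\cite{CK12}, and the theorem that non-forking formulas lie in definable types~\cite{CS12,SS14}. The remaining implications use a bound on VC-codensity~\cite{ADHMS16}, two refinement theorems for types~\cite[Propositions 4.1 and 4.3]{AG25}, and an induction on cells for curves. The earlier preprint~\cite{AG21} replaces the forking results by a direct o-minimal analysis, but still quotes VC theory for (6).

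Our proof quotes none of these results. It differs in two main steps.

First, we go straight from (1) to (6), by induction on the number of \emph{parameters} of the family. Write its members as $C_{c,s}$, where $s$ is a single coordinate. After splitting the index set into finitely many pieces, the sets $\bigcap_s C_{c,s}$ satisfy the hypothesis of (6) again, and they have one parameter fewer. The reason is that an invariant type containing $C_{c,s}$ also contains $\bigcap_{s\leq t\leq s'}C_{c,t}$, for every conjugate $s'\geq s$ of $s$ over $Mc$. Definable types play no part here. Removing parameters one at a time is in the spirit of the Euclidean arguments in~\cite{Dol04,PP07}.

Second, we go straight from (1$'$) to (3), by moving the last coordinate of a point down to the nearest boundary. This makes the two refinement theorems and the induction on cells unnecessary. The same move gives the codensity bound.

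The auxiliary facts we need are mostly known. We prove each of them, and name its source where it appears.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:VC} contains the boundary argument and the codensity bound. Section~\ref{sec:types} concerns types, and prepares the induction on parameters. Topology enters in Section~\ref{sec:top}, where we prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Let $\MM=(M,<,\ldots)$ be an o-minimal $\LL$-structure whose order is dense and without endpoints. Formulas and definable sets have parameters in $M$ unless we say otherwise. We fix a $\kappa$-saturated and strongly $\kappa$-homogeneous elementary extension $\UU=(U,\ldots)$, where $\kappa>|M|+|\LL|$. Definable sets and families keep their names when interpreted in $\UU$.

We write $\pi$ for the projection that forgets the last coordinate, and $Y_u=\{t:(u,t)\in Y\}$ for its fibers in a set $Y$. The space $M^0$ is a point. From o-minimality we use cell decomposition and its standard consequences, such as uniform finiteness~\cite[Chapters 3 and 4]{vdD98}.

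\subsection{Intersecting families of sets}

Let $\SSS$ be a nonempty family of sets. It is \emph{nested} if it is linearly ordered by inclusion, and \emph{downward directed} if the intersection of any two members contains a member. It is \emph{$n$-consistent} if any $n$ members, not necessarily distinct, have a common point, and \emph{consistent} if this holds for all $n$. For natural numbers $m\geq n\geq 1$, it has the \emph{$(m,n)$-property} if its members are nonempty and, among any $m$ distinct members, some $n$ have a common point. A \emph{transversal} is a set that meets every member.

The \emph{pattern} of a point $a$ on sets $S_1,\ldots,S_N$ is $\{i: a\in S_i\}$. Let $\pi^*_\SSS(N)$ be the largest number of patterns that occur on $N$ members of $\SSS$. The \emph{VC-codensity} of $\SSS$ is
\[
\vc^*(\SSS)=\inf\{r\geq 0:\pi^*_\SSS(N)=O(N^r)\}.
\]
For a definable family, the $(m,n)$-property and each value of $\pi^*_\SSS$ are expressed by first-order sentences. They are therefore the same in $\MM$ and in $\UU$.

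\subsection{Type preliminaries}

Types are complete, and we view them as ultrafilters of definable sets. The compact space of types over $M$ containing a definable set $B$ is denoted $S_B(M)$. A type $p(x)$ over $M$ is \emph{definable} if $\{b\in M^{|y|}:\varphi(x,b)\in p\}$ is definable for each formula $\varphi(x,y)$. In that case so is its projection $\pi(p)$.

A family of $\UU$-definable sets, for instance a type over $U$, is \emph{invariant} if it is preserved by all automorphisms of $\UU$ fixing $M$ pointwise. Let $q$ be an invariant type over $U$. A \emph{Morley sequence} of $q$ is a sequence $(b_i)_{i<\omega}$ in which $b_i$ realizes the restriction of $q$ to $Mb_0\ldots b_{i-1}$. In any theory, such a sequence is indiscernible over $M$ \cite[Section 2.2]{Sim15}.

\section{O-minimal VC theory}\label{sec:VC}

Let $\varphi(u,t,y)$ be a formula with $|t|=1$. By uniform finiteness, there is a bound $L$ on the number of boundary points of the sets $\varphi(u,M,y)\subseteq M$. For $0\leq j\leq L$, let $e_j(u,y)$ be the $j$-th boundary point, with value $-\infty$ if $j=0$ or there is no such point. Put
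\[
\lambda(u,t,y)=\max\{e_j(u,y): e_j(u,y)\leq t\}.
\]
The \emph{slices} of $\varphi$ are the following formulas $\psi(u,y,z)$, for $0\leq j\leq L$:
\begin{gather}
e_j(u,z)\neq-\infty\ \wedge\ \varphi(u,e_j(u,z),y), \tag{a}\label{eq:at}\\
\exists v>e_j(u,z)\ \forall s\,\bigl(e_j(u,z)<s<v\rightarrow\varphi(u,s,y)\bigr). \tag{b}\label{eq:above}
\end{gather}
They evaluate $\varphi$ at $e_j(u,z)$ and just above it. There are finitely many, and $t$ does not occur in them.

\begin{lemma}\label{lem:slice}
For all $a,t,c$ in $\UU$ there is a slice $\psi$ such that
\[
\UU\models\varphi(a,t,b)\leftrightarrow\psi(a,b,c)
\quad\text{whenever}\quad \lambda(a,t,b)\leq\lambda(a,t,c).
\]
\end{lemma}
\begin{proof}
Let $e=\lambda(a,t,c)=e_j(a,c)$. If $e=t$, take~\eqref{eq:at}. If $e<t$ and $\lambda(a,t,b)\leq e$, then $\varphi(a,U,b)$ has no boundary point in $(e,t]$. So it either contains or misses $(e,t]$, and we take~\eqref{eq:above}.
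\end{proof}

The next bound, and the idea of counting by endpoints, are well known. See~\cite{JL10,ADHMS16}, and~\cite{AG25} for this formulation.

\begin{corollary}\label{cor:vc}
Every definable family $\SSS$ of nonempty sets satisfies $\vc^*(\SSS)\leq\dim\bigcup\SSS$.
\end{corollary}
\begin{proof}
We first show, by induction on $k$, that points of $M^k$ have $O(N^k)$ patterns on $N$ instances of a fixed formula. For $k=0$ there is one pattern. Now consider instances $\varphi(u,t,b_1),\ldots,\varphi(u,t,b_N)$ with $|u|=k$. Given a point $(a,t)$, choose $c$ among the $b_i$ so as to maximize $\lambda(a,t,c)$. By Lemma~\ref{lem:slice}, the pattern of $(a,t)$ is the pattern of $a$ on $\psi(u,b_1,c),\ldots,\psi(u,b_N,c)$, for some slice $\psi$. There are $O(N)$ pairs $(c,\psi)$, and each contributes $O(N^k)$ patterns. This completes the induction.

Let $d=\dim\bigcup\SSS$. The set $\bigcup\SSS$ is a finite union of cells, each in definable bijection with a subset of some $M^k$ with $k\leq d$. So its points have $O(N^d)$ patterns on $N$ members of $\SSS$. All other points have the empty pattern.
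\end{proof}

\section{O-minimal types}\label{sec:types}

We obtain all our types from one construction, which selects the lexicographically least completion of a family. The definability statement is known, see~\cite{AG21} and compare~\cite[Lemma 4.2.18]{HL16}. The invariance statement also follows from~\cite{CK12}.

\begin{lemma}\label{lem:least}\leavevmode
\begin{enumerate}[(i)]
\item A downward directed definable family of nonempty subsets of $M^k$ extends to a definable type over $M$.
\item A consistent invariant family of $\UU$-definable subsets of $U^k$ extends to an invariant type over $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii) we may close the family under finite intersections. So let $\RR=(R,\ldots)$ be $\MM$ or $\UU$, and let $\SSS$ be a downward directed family of nonempty $\RR$-definable subsets of $R^k$. By recursion on $k$ we construct a type $p_\SSS\supseteq\SSS$ over $R$. For $k=0$ there is only one type. For $k>0$, let $q$ be the type constructed from $\{\pi(S):S\in\SSS\}$. Then $\Gamma=\SSS\cup\{W\times R:W\in q\}$ is consistent and, for each $\RR$-definable $Y\subseteq R^k$,
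\begin{equation}\tag{$*$}\label{eq:implies}
\Gamma\vdash Y\iff \{u:S_u\subseteq Y_u\}\in q\ \text{ for some } S\in\SSS.
\end{equation}

Call $Y$ an \emph{upper set} if all its fibers $Y_u$ are closed upwards. Add to $\Gamma$ the complement of every $\RR$-definable upper set that $\Gamma$ does not imply. The result is consistent. Indeed, given finitely many such upper sets, their fibers over each $u$ are nested. Hence there is $W\in q$ over which one of them contains all the others, and the complement of that one is consistent with $\Gamma$.

The resulting family decides every upper set. By cell decomposition, every $\RR$-definable set is a Boolean combination of upper sets, namely sets of the forms $W\times R$, $\{(u,t):u\in W,\ t>f(u)\}$ and $\{(u,t):u\in W,\ t\geq f(u)\}$. So the family generates a type $p_\SSS$.

No choices were made, so an automorphism preserving $\SSS$ preserves $p_\SSS$. This gives (ii). In case (i), the type $q$ is definable by induction. Cell decomposition in the variables $(y,u,t)$ writes any formula $\varphi(u,t,y)$ as a Boolean combination of formulas whose instances are all upper sets. An upper set $Y$ lies in $p_\SSS$ exactly when $\Gamma\vdash Y$. By~\eqref{eq:implies}, this is a definable condition on its parameters.
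\end{proof}

The next lemma is also known to follow from the theory of forking, but Lemma~\ref{lem:least} allows a direct proof. Its first step is a codensity version of the ``lowness'' of NIP formulas, see~\cite[Section 2]{Kap24}. Its second step is an array argument of the kind used in~\cite{CK12}. The device of asking several conjugates to have the same type over $U$ appears in~\cite[Section 3]{BKR26}.

\begin{lemma}\label{lem:conjugates}
Let $\SSS=\{S_b:b\in B\}$ be a definable family with the $(m,n)$-property, where $m\geq n>\vc^*(\SSS)$. If $b_1,\ldots,b_r\in B(U)$ have the same type over $M$, then $S_{b_1}\cap\cdots\cap S_{b_r}\neq\emptyset$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We show that $\{S_{c_i}:i<\omega\}$ is consistent for every $M$-indiscernible sequence $(c_i)$ in $B(U)$. Suppose not. The sets are nonempty, so they are not all equal, and hence they are pairwise distinct. By indiscernibility there is $d$ such that any $d$ of them meet and no $d+1$ do. The $(m,n)$-property gives $d\geq n$. On the first $N$ sets, every $d$-element pattern occurs. Thus $\pi^*_\SSS(N)\geq\binom{N}{d}$ for all $N$, contradicting $\vc^*(\SSS)<n$.

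\textbf{Step 2.} Let $\theta(y_1,\ldots,y_r)$ say that all $y_j$ are in $B$ and $\bigcap_j S_{y_j}=\emptyset$. Suppose that $\theta(b_1,\ldots,b_r)$ holds, and consider the invariant set of formulas
\[
\{\theta(\bar y)\}\cup\{\chi(y_i,c)\leftrightarrow\chi(y_j,c):\ i,j\leq r,\ \chi\in\LL,\ c\text{ in }\UU\}.
\]
It is consistent. To see this, write a finite conjunction of its members as $\theta(\bar y)\wedge\rho(\bar y,c)$, where $\rho$ is a conjunction of the biconditionals. If $c$ is replaced by any tuple from $M$, then $(b_1,\ldots,b_r)$ is a solution. So $\forall z\,\exists\bar y\,(\theta(\bar y)\wedge\rho(\bar y,z))$ holds in $\MM$, and therefore in $\UU$.

By Lemma~\ref{lem:least}(ii) the set extends to an invariant type $Q(\bar y)$. The restrictions of $Q$ to the variables $y_j$ are all the same invariant type $q$. Take a Morley sequence of $Q$, with terms $(b_{i,1},\ldots,b_{i,r})$ for $i<\omega$. For every $\eta:\omega\to\{1,\ldots,r\}$, the sequence $(b_{i,\eta(i)})_{i<\omega}$ is a Morley sequence of $q$, so Step 1 applies to it.

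Now count patterns on the $rN$ sets $S_{b_{i,j}}$ with $i<N$. Each of the $r^N$ sets of indices $\{(i,\eta(i)):i<N\}$ is contained in a pattern. Because of $\theta$, a pattern omits some index $(i,j)$ for each $i$, and so it contains at most $(r-1)^N$ of these sets. Hence $r^N\leq(r-1)^N\pi^*_\SSS(rN)$ for all $N$. This is impossible, since $\pi^*_\SSS$ is bounded by a polynomial.
\end{proof}

We come to the step that will let us remove a parameter. For a definable family $\{S_{c,s}:(c,s)\in B\}$, with $|s|=1$, write
\[
S[c,s,s']=\bigcap\{S_{c,t}: t\in B_c,\ s\leq t\leq s'\}.
\]

\begin{proposition}\label{prop:segments}
Let $\SSS=\{S_{c,s}:(c,s)\in B\}$ be a definable family with the $(m,n)$-property, where $m\geq n>\vc^*(\SSS)$, and let $r\geq 1$. Then $B$ is a finite union of definable sets $E$ for which the family
\[
\{S[c,s,s']: (c,s),(c,s')\in E,\ s\leq s'\}
\]
is $r$-consistent.
\end{proposition}
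\begin{proof}
Since $S_B(M)$ is compact, it is enough to find such a set $E\subseteq B$ in each $q\in S_B(M)$. By Lemmas~\ref{lem:conjugates} and~\ref{lem:least}(ii), there is an invariant type $p$ containing $S_{c,s}$ for every realization $(c,s)$ of $q$ in $\UU$.

We claim that $S[c,s,s']\in p$ whenever $(c,s)$ and $(c,s')$ realize $q$ and $s\leq s'$. We may assume that $s<s'$. Take an automorphism $\sigma$ of $\UU$ that fixes $Mc$ pointwise and sends $s$ to $s'$. The points $s_i=\sigma^i(s)$ increase strictly, and $S_{c,s_i}\in p$ for all $i$. If $S[c,s,s']\notin p$ then, by invariance, $S[c,s_i,s_{i+1}]\notin p$ for all $i$. Let $a$ realize $p$ in an elementary extension of $\UU$. There, the definable set $\{t\in B_c: a\in S_{c,t}\}$ contains every $s_i$, and omits a point between $s_i$ and $s_{i+1}$ for every $i$. This contradicts o-minimality, and proves the claim.

Any $r$ sets in $p$ meet. So in $\UU$ the conditions
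\[
q(c_i,s_i),\qquad q(c_i,s_i'),\qquad s_i\leq s_i'\qquad(1\leq i\leq r)
\]
imply the first-order condition $\bigcap_{i}S[c_i,s_i,s_i']\neq\emptyset$. By saturation, the implication remains true with $q$ replaced by a single set $E\in q$, which we may take inside $B$.
\end{proof}

\section{O-minimal definable compactness}\label{sec:top}

\subsection{Topological preliminaries}\label{sec:top-prelim}

A \emph{definable topological space} is a definable set $X$ with a topology $\tau$ that has a definable family as a basis. A \emph{limit} of $p\in S_X(M)$ is a point lying in all closed sets in $p$. A \emph{definable curve} is a definable map $\gamma:(a,b)\to X$, where $-\infty\leq a<b\leq+\infty$. It \emph{converges} to $x$ at $a$ if each neighborhood of $x$ contains $\gamma((a,t))$ for some $t\in(a,b)$, and likewise at $b$. It is \emph{completable} if it converges at both ends.

From now on we fix such a space, with $X\subseteq M^k$, and all topological terms refer to $\tau$. Theorem~\ref{thm:main} is trivial for the empty space, so we assume that $X\neq\emptyset$. An intersection over an empty index set is understood to be $X$.

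\subsection{Characterizing definable compactness}

We prove (1)$\Rightarrow$(6), then (1$'$)$\Rightarrow$(3), and then the statements on curves. The remaining implications are collected at the end.

\begin{proposition}\label{prop:transversal}
Condition \textup{(1)} implies condition \textup{(6)}.
\end{proposition}
\begin{proof}
Let $\CC$ satisfy the hypothesis of (6), with index set $B\subseteq M^l$. We use induction on $l$, for all $m$ and $n$ at once. If $l=0$, then $\CC$ consists of one nonempty set. Otherwise write $\CC=\{C_{c,s}:(c,s)\in B\}$ and apply Proposition~\ref{prop:segments} with $r=k+1$. For each of the finitely many resulting sets $E$, it suffices to find a finite transversal of the definable family $\DD$ of closed sets
\[
D_c=\bigcap_{s\in E_c}C_{c,s},\qquad c\in\pi(E)\subseteq M^{l-1}.
\]

Fix $c_0,\ldots,c_k\in\pi(E)$. The closed sets
\[
\bigcap_{i=0}^{k}C[c_i,s_i,s_i'],\qquad s_i\leq s_i'\text{ in }E_{c_i},
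\]
are nonempty by the choice of $E$. They form a definable family, which is downward directed because the sets shrink as the intervals $[s_i,s_i']$ grow. By (1) they have a common point, and this point lies in $D_{c_0}\cap\cdots\cap D_{c_k}$. Thus $\DD$ has the $(k+1,k+1)$-property. Since $\vc^*(\DD)\leq k$ by Corollary~\ref{cor:vc}, the induction hypothesis applies to $\DD$.
\end{proof}

The next proof compares parameters through the preorder that a definable type induces on a family of functions, a tool also used in~\cite{AG21}.

\begin{proposition}\label{prop:type}
Condition \textup{(1$'$)} implies condition \textup{(3)}.
\end{proposition}
\begin{proof}
Let $\{C_b:b\in B\}$ be a definable family of closed sets. Call a set $T$ \emph{pierced} if $T\subseteq B$ and $\bigcap_{b\in T}C_b\neq\emptyset$. Subsets of pierced sets are pierced. By (1$'$), so is the union of a nested definable family of pierced sets. We prove the following statement.
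\begin{quote}
Let $\varphi(x,y)$ be a formula such that $\varphi(a,M)$ is pierced for all $a\in M^{|x|}$, and let $p(x)$ be a definable type. Then $T=\{b:\varphi(x,b)\in p\}$ is pierced.
\end{quote}
To deduce (3), let $\varphi(x,y)$ be ``$y\in B$ and $x\in C_y$''. If $p$ contains the family, then $T=B$.

We use induction on $|x|$, the case $|x|=0$ being trivial. Write $x=(u,t)$ with $|t|=1$, and use the notation of Section~\ref{sec:VC}. For every slice $\psi$ and all $a,c$ in $\MM$, the set $\psi(a,M,c)$ is pierced. Indeed, put $e=e_j(a,c)$. In case~\eqref{eq:at} the set is empty or equal to $\varphi(a,e,M)$. In case~\eqref{eq:above} it is the union of the nested definable family of pierced sets $\bigcap_{e<s<v}\varphi(a,s,M)$, for $v>e$. By the induction hypothesis, each of the sets
\[
P_{\psi,c}=\{b:\psi(u,b,c)\in\pi(p)\}
\]
is therefore pierced.

Let $(u_0,t_0)$ realize $p$ in $\UU$. For $c\in T$ put
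\[
T(c)=\{b\in T:\lambda(u_0,t_0,b)\leq\lambda(u_0,t_0,c)\}.
\]
These sets are nested and have union $T$. They form a definable family, because $p$ is definable. By Lemma~\ref{lem:slice}, each $T(c)$ is contained in some $P_{\psi,c}$, and so is pierced. Hence $T$ is pierced.
\end{proof}

Curves now need only be compared with nested families. Here we follow the arguments of~\cite[Lemmas 5.10, 5.13 and 5.14]{AG25}, shortening the one-parameter case by means of Lemma~\ref{lem:least}.

\begin{proposition}\label{prop:curve}
Condition \textup{(1$'$)} implies condition \textup{(7)}. The converse holds if $\tau$ is Hausdorff or $\MM$ has definable choice.
\end{proposition}
\begin{proof}
Assume (1$'$) and let $\gamma:(a,b)\to X$ be a definable curve. The closures of the sets $\gamma((a,t))$ have a common point $x$. The preimage of a basic neighborhood of $x$ is definable and meets every interval $(a,t)$, so by o-minimality it contains one. Thus $\gamma$ converges to $x$ at $a$. The end $b$ is symmetric.

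For the converse, assume (7) and one of the two extra hypotheses. Let $\{C_b:b\in B\}$, with $B\subseteq M^l$, be a nested definable family of nonempty closed sets.

There is a definable map $f$ on $B$ with $f(b)\in C_b$. This needs proof only in the Hausdorff case. Given a definable map $h:D\to C_b$, with $\emptyset\neq D\subseteq M^{j+1}$, define $h':\pi(D)\to C_b$ as follows. Let $e=\inf D_u$. If $e\in D_u$, put $h'(u)=h(u,e)$. Otherwise let $h'(u)$ be the limit of $h(u,t)$ as $t\to e^+$. This limit exists by (7), is unique, and lies in the closed set $C_b$. Starting from the identity on $C_b$, we reach after $k$ steps a map $M^0\to C_b$. The construction is definable uniformly in $b$, so it yields $f$.

We find a common point by induction on $l\geq 1$.

\textbf{Case $l=1$.} The sets $B(s)=\{t\in B:C_t\subseteq C_s\}$, for $s\in B$, are nonempty and nested. By Lemma~\ref{lem:least}(i) they lie in a definable $1$-type $p$. If $p$ is realized by $e\in M$, then $f(e)$ is a common point. Otherwise the cut of $p$, being definable, is at some $e\in M\cup\{\pm\infty\}$. So either every set in $p$ contains an interval $(e,v)$, or every set in $p$ contains an interval $(v,e)$. By (7), $f(t)$ has a limit as $t$ approaches $e$ from that side. For each $s\in B$ we eventually have $f(t)\in C_t\subseteq C_s$, so the limit lies in $C_s$.

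\textbf{Case $l>1$.} By the previous case, the closed sets $D_c=\bigcap_{s\in B_c}C_{c,s}$, for $c\in\pi(B)$, are nonempty. They are also nested. Indeed, if $D_c\not\subseteq D_{c'}$, then some $C_{c',s'}$ contains none of the sets $C_{c,s}$. It is then contained in all of them, and $D_{c'}\subseteq D_c$. The induction hypothesis gives a point in every $D_c$, and hence in every $C_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We close the two cycles
\[
(1)\Rightarrow(1')\Rightarrow(3)\Rightarrow(2)\Rightarrow(1),
\qquad
(1)\Rightarrow(6)\Rightarrow(5)\Rightarrow(4)\Rightarrow(1).
\]

Nested families are downward directed, so (1)$\Rightarrow$(1$'$). Proposition~\ref{prop:type} is (1$'$)$\Rightarrow$(3). For (3)$\Rightarrow$(2), let $p\in S_X(M)$ be definable, and fix a definable basis that includes $\emptyset$. The complements of basic open sets that belong to $p$ form a definable family, which by (3) has a common point. Every closed set in $p$ is an intersection of members of this family, so the point is a limit of $p$. For (2)$\Rightarrow$(1), extend the given family to a definable type by Lemma~\ref{lem:least}(i), and take a limit.

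Proposition~\ref{prop:transversal} is (1)$\Rightarrow$(6), and Corollary~\ref{cor:vc} gives (6)$\Rightarrow$(5). A consistent family has the $(k+1,k+1)$-property, so (5)$\Rightarrow$(4). For (4)$\Rightarrow$(1), a family as in (1) is consistent, and so has a finite transversal $F$. If each point of $F$ were missed by some member, then by directedness one member would miss all of $F$. So $F$ contains a common point.

Finally, Proposition~\ref{prop:curve} gives the assertions about (7).
\end{proof}

\end{document}
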